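\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Instantaneous coalescence without independence or order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the real line, a homogeneous Brownian flow in which two particles can coalesce instantly collapses to a locally finite set. The proofs, due to Arratia, Harris and Matsumoto, use the order of the line. We ask what remains true when the particles are neither ordered nor independent. Using minimal spanning forests, we give a two-particle criterion for instantaneous local finiteness that needs no independence, Markov property, path continuity or compactness. For isotropic Brownian flows in $\R^d$, we show that Feller's test for the meeting of two particles, strengthened by one logarithm, always implies local finiteness. The power of the logarithm is optimal: there is a planar flow in which every two particles coalesce, yet the image is never locally finite. For regularly varying covariances the logarithm is unnecessary except at one point of the phase diagram. In particular, every coalescing Kraichnan flow is locally finite, and we find its density up to constants at all times.
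\end{abstract}
\maketitle

\section{Introduction}

Arratia \cite{Arr} discovered that coalescing Brownian motions started from every point of the line occupy a locally finite set at each positive time. Because the particles stay in order, the survivors can be counted by counting the neighboring pairs that have not yet met. Harris \cite{Har} and Matsumoto \cite{Mat} extended this to correlated Brownian particles on the line. The property underlies the convergence theory of coalescing flows \cite{BGS}, and its fine asymptotics for Arratia's system are given in \cite{BMS}.

Evans, Morris and Sen \cite{EMS} asked whether the phenomenon persists without order. They proved that it does for independent Brownian motions on the Sierpinski gasket and for independent stable processes. They also gave a criterion for compact spaces: it suffices that particles at distance $r$ have a fixed chance to meet by time $r^\alpha$, where $\alpha$ exceeds the dimension of the space. Raimond and Riabov \cite{RR} use a criterion with the same restriction on $\alpha$ for general coalescing flows. Finding a widely applicable method for non-compact spaces is posed as an open problem in \cite{EMS}.

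The most natural examples lie outside all of these results. Independent Brownian motions in $\R^2$ or $\R^3$ never meet, but Brownian particles carried by a rough compressible velocity field can. Such coalescing flows were constructed by Darling \cite{Dar} and by Le Jan and Raimond \cite{LR02,LR04}. They include the compressible Kraichnan model of turbulent transport, whose collapse of trajectories was described by Gaw\k{e}dzki and Vergassola \cite{GV}. Conditions for the transported mass to be atomic are given in \cite{LR04}, but we know of no earlier proof that the atoms are locally finite. Here the particles are dependent, the space is not compact, and $\alpha<2\le d$.

We show in Section~\ref{S:general} that none of this is an obstacle. Suppose that particles at distance $r$ have a fixed chance to meet by time $\tau(r)$. Under a growth condition on the space and on the motion of a single particle, the system is locally finite as soon as $\int_0\tau(r)\,dr/r<\infty$. This provides the method sought in \cite{EMS}.

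Sections~\ref{S:flows}--\ref{S:example} treat isotropic Brownian flows. Let $s$ and $m$ be the scale function and speed measure of the distance between two particles. Two particles can meet exactly when $\int_0 s\,dm<\infty$. We prove that the flow is locally finite whenever
\[
\int_0\log(1/r)\,s(r)\,m(dr)<\infty ,
\]
and that in the plane no smaller power of the logarithm suffices. Thus there is a phase, absent on the line, in which all pairs coalesce but the system stays infinite. Such behavior is familiar for coalescents with multiple mergers \cite{Sch}; here it is produced by continuous Gaussian noise. Among regularly varying covariances it can occur only at one point of the phase diagram.

Let us sketch the method. Join the particles by a forest. Charge $1$ for each root, and charge each edge an amount $f\le1$ that vanishes once its endpoints have met. We choose $f$ so that, for particles closer than $r$, its mean decays at rate about $1/\tau(r)$. Let $\Phi$ be the cost of the cheapest forest. The roots of that forest are $r$-separated, so there are at most about $r^{-d}$ of them per unit volume. Replacing an old forest by the currently cheapest one can only help, so roughly
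\[
\frac{d}{dt}\E\Phi\le-\frac{\E\Phi-r^{-d}}{\tau(r)}.
\]
We then let $r$ increase through the dyadic scales. Only two particles at a time enter any estimate.

Descending through scales in this way goes back to Bramson and Griffeath \cite{BG} and is also used in \cite{EMS}. Summing a two-particle estimate along edges is in the spirit of path coupling \cite{BD}.

Throughout, $c$ and $C$ denote positive constants that may change from line to line, and $\lesssim$, $\asymp$ denote bounds up to such constants.

\section{Countable systems of coalescing particles}\label{S:general}

\subsection{A general criterion}

Let $(E,\varrho)$ be a separable metric space. A \emph{coalescing system} is a countable family $(X^i)$ of right-continuous $E$-valued processes, adapted to a filtration $(\F_t)$ and with non-random starting points, any two of which stay together once they meet. Put $\Xi_t:=\{X^i_t\}_i$.

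A \emph{weight} is a continuous function $\varphi:E\to(0,\infty)$ such that, for some $\kappa\ge0$, every $W^i_t:=e^{-\kappa t}\varphi(X^i_t)$ is a supermartingale. Constants are weights. Put
\[
S_t:=e^{-\kappa t}\sum_{x\in\Xi_t}\varphi(x).
\]
By following one particle from each point of $\Xi_t$, we see that $\E S_t$ is non-increasing.

\begin{theorem}[Instantaneous local finiteness]\label{T:general}
Let $\varphi$ be a weight, let $p,D>0$, and let $\tau$ be positive and non-decreasing with $\int_0\tau(r)\,dr/r<\infty$. Suppose the following for all $r\le r_0$.
\begin{itemize}
\item[(i)] We have $\varphi(x)\le C\varphi(y)$ when $\varrho(x,y)\le1$, and $\sum_{x\in A}\varphi(x)\le Cr^{-D}$ for every $r$-separated set $A$.
\item[(ii)] For all $i,j,t$, on the event $\{\varrho(X^i_t,X^j_t)<r\}$,
\[
\prob\big\{X^i_{t+\tau(r)}=X^j_{t+\tau(r)},\ \varrho(X^i_t,X^i_{t+\tau(r)})\le1\,\big|\,\F_t\big\}\ge p.
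\]
\end{itemize}
Then, almost surely, $\Xi_t$ is locally finite for all $t>0$. Moreover, $\E S_t\le Cr^{-D}$ whenever $2r\le r_0$ and $t\ge C\int_0^{2r}\tau(x)\,dx/x$.
\end{theorem}

We first reduce local finiteness to a bound on a mean.

\begin{lemma}\label{L:alltimes}
If $\E S_t<\infty$ for all $t>0$, then almost surely $\Xi_t$ is locally finite for all $t>0$.
\end{lemma}

\begin{proof}
Fix rationals $0<q<q'$ and $\epsilon>0$. Given $\F_q$, particle $i$ visits $\{\varphi>\epsilon\}$ during $[q,q']$ with probability at most $e^{\kappa q'}W^i_q/\epsilon$, by the maximal inequality. Summing over one particle from each point of $\Xi_q$ shows that only finitely many of these make such a visit. Every compact set lies in some $\{\varphi>\epsilon\}$.
\end{proof}

\subsection{Minimal spanning forests}

A \emph{gauge} is a measurable function $f:E\times E\to[0,1]$ that vanishes on the diagonal. Write $f^{ij}_t:=f(X^i_t,X^j_t)$. We say that $f$ \emph{relaxes in time} $\tau$ if there is $h\in(0,\tau]$ such that, for all $i,j,t$,
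\begin{equation}\label{relax}
\E\big[W^i_{t+h}f^{ij}_{t+h}\,\big|\,\F_t\big]\le(1-h/\tau)\,W^i_tf^{ij}_t\quad\text{on }\{f^{ij}_t<1\}.
\end{equation}
Let $\Pi_f(t)$ be the largest value of $\sum_{i\in A}W^i_t$ over sets $A$ such that $f^{ij}_t=1$ for all distinct $i,j\in A$.

\begin{proposition}\label{P:forest}
Consider a finite coalescing system with a weight. Let $f_0,f_1,\dots$ be gauges such that $f_k\le2f_{k+1}$ and $f_k$ relaxes in time $\tau_k$. Let $0<n_k\uparrow\infty$, and suppose that
\[
T:=\sum_{k\ge0}\tau_k\big(3+\log(n_{k+1}/n_k)\big)<\infty,\qquad \sup_{t\le T}\E\,\Pi_{f_k}(t)\le n_k .
\]
Suppose also that for some $u\ge0$ and $K\ge1$, and all $i,j,t$,
\begin{equation}\label{final}
\E\big[W^i_{t+u}\one\{X^i_{t+u}\ne X^j_{t+u}\}\,\big|\,\F_t\big]\le K\,W^i_tf_0(X^i_t,X^j_t).
\end{equation}
Then $\E S_t\le2Kn_0$ for all $t\ge T+u$.
\end{proposition}

\begin{proof}
A \emph{forest} declares some labels to be roots and gives every other label $i$ a parent $\pi(i)$, without creating cycles. Its cost at time $t$ for a gauge $f$ is
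\[
\sum_{i\text{ a root}}W^i_t+\sum_{i\text{ not a root}}W^i_tf^{i\pi(i)}_t .
\]
Let $\Phi_f(t)$ be the least cost. Choose an $\F_t$-measurable minimizer in which every edge has $f<1$. This is possible because an edge with $f=1$ can be cut at no cost. Distinct roots $i,j$ satisfy $f^{ij}_t=1$, since otherwise setting $\pi(i)=j$ would lower the cost. Hence the total cost $V$ of the roots is at most $\Pi_f(t)$.

Use the same forest at time $t+h$. By \eqref{relax},
\[
\E[\Phi_f(t+h)\mid\F_t]\le V+\Big(1-\frac h\tau\Big)(\Phi_f(t)-V)\le\Big(1-\frac h\tau\Big)\Phi_f(t)+\frac h\tau\,\Pi_f(t).
\]
Let $h_k$ be the step belonging to $f_k$. Iteration gives
\begin{equation}\label{iterate}
\E\Phi_{f_k}(t+lh_k)\le n_k+e^{-lh_k/\tau_k}\,\E\Phi_{f_k}(t)\qquad\text{if }t+lh_k\le T.
\end{equation}

We claim that for each $k$ there is a time $t_k\le\sum_{j\ge k}\tau_j(3+\log(n_{j+1}/n_j))$ with $\E\Phi_{f_k}(t_k)\le2n_k$. For large $k$ we may take $t_k=0$, because the system is finite. Given $t_{k+1}$, we have $\E\Phi_{f_k}(t_{k+1})\le4n_{k+1}$. Apply \eqref{iterate} with the least $l$ such that $lh_k\ge\tau_k\log(4n_{k+1}/n_k)$. Since $h_k\le\tau_k$, the time $t_k:=t_{k+1}+lh_k$ has the required properties.

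Finally, take a minimal forest for $f_0$ at time $t_0$. Every class of particles that coincide at time $t_0+u$ contains a root, or a particle whose parent is outside the class. So \eqref{final} gives $\E S_{t_0+u}\le K\,\E\Phi_{f_0}(t_0)\le2Kn_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
By (i) and (ii), there is $q\in(0,1/2)$ such that on $\{\varrho(X^i_t,X^j_t)<r\}$, with $h=\tau(r)$,
\[
\E\big[W^i_{t+h}\one\{X^i_{t+h}=X^j_{t+h}\}\,\big|\,\F_t\big]\ge2q\,W^i_t .
\]
Let $f$ equal $0$ on the diagonal, $1-q$ where $0<\varrho<r$, and $1$ elsewhere. When $0<f^{ij}_t<1$, the left side of \eqref{relax} is at most $(1-2q)W^i_t\le(1-q)W^i_tf^{ij}_t$. So $f$ relaxes in time $\tau(r)/q$.

Apply Proposition~\ref{P:forest} to a finite subsystem, using these gauges at the scales $2^{-k}r$, with $n_k=C(2^{-k}r)^{-D}$, $u=0$ and $K=2$. Monotone convergence and Lemma~\ref{L:alltimes} finish the proof.
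\end{proof}

Both local finiteness theorems of \cite{EMS} are special cases. Take $\varphi(x)=\int_0^\infty e^{-\kappa t}\E^x e^{-|X_t|}\,dt$. For any L\'evy process on $\R^d$, this function is integrable and has a Lipschitz logarithm. On the gasket it is comparable to $e^{-|x|}$ for large $\kappa$, by the maximal inequality of \cite[Section 4]{EMS}. So (i) holds. Condition (ii), with $\tau$ a power of $r$, follows from the heat kernel and collision estimates in \cite[Sections 4 and 6]{EMS}.

\section{Isotropic Brownian flows}\label{S:flows}

\subsection{Definition and properties of the flows}

Let $\Gamma:\R^d\to\R^{d\times d}$ be the continuous covariance of a stationary isotropic random vector field, with $\Gamma(0)=I$. We always assume that the block matrix $(\Gamma(x_i-x_j))_{i,j}$ is invertible for distinct points $x_1,\dots,x_n$. The \emph{coalescing flow} with covariance $\Gamma$, started from a countable set, is the coalescing system of continuous martingales with
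\[
d\langle X^i,X^j\rangle_t=\Gamma(X^i_t-X^j_t)\,dt .
\]
It exists and is unique in law. Indeed, for finitely many particles the coefficients are continuous and elliptic off the diagonals, so the martingale problem is well posed until the first collision \cite{SV}. One then continues with fewer particles, and the resulting laws are consistent. See also \cite{Dar,LR04}. Each particle is a standard Brownian motion.

With $e=x/|x|$, write
\[
I-\Gamma(x)=a(|x|)\,ee^T+b(|x|)\,(I-ee^T),\qquad A(r):=a(r)/r^2 .
\]
Since $2a(r)$ is the variance of an increment of a stationary process, $\sqrt a$ is subadditive. Hence
\begin{equation}\label{almostmono}
A(x)\ge A(y)/4\qquad\text{for }0<x\le y .
\end{equation}

The distance $R_t$ between two particles is a diffusion absorbed at $0$, with generator $\LL=a(r)\partial_r^2+(d-1)r^{-1}b(r)\partial_r$; see \cite{BH}. Thus $\LL=\frac d{dm}\frac d{ds}$, where
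\[
s'(r)=\exp\int_r^1\frac{(d-1)b(y)}{y\,a(y)}\,dy,\qquad s(r)=\int_0^rs'(y)\,dy,\qquad m(dr)=\frac{dr}{a(r)s'(r)} .
\]
Put
\[
J(r):=\int_0^rs\,dm\in(0,\infty].
\]
By Feller's test, two particles can meet if and only if $J(1)<\infty$. Assume this for the rest of the section.

Let $T_r$ be the hitting time of $r$. For $x<r$ we have $\prob^x\{T_r<\infty\}=s(x)/s(r)$. The Green function of $(0,r)$ with respect to $m$ is $s(x\wedge y)(1-s(x\vee y)/s(r))$; see \cite{IM}. Therefore
\begin{equation}\label{survive}
\prob^x\{R_u>0\}\le\frac{s(x)}{s(r)}+\frac{H_r(x)}u,\qquad H_r(x):=\int_0^rs(x\wedge y)\,m(dy).
\end{equation}

\subsection{Collision time estimates}

An \emph{$r$-gauge} is a function $F:[0,\infty)\to[0,1]$ with $F(0)=0$ and $\{F=1\}=[r,\infty)$. It \emph{relaxes in time} $\tau$ if, for some $h\in(0,\tau]$,
\[
\E^xF(R_h)\le(1-h/\tau)F(x)\qquad\text{for all }x<r .
\]
This implies \eqref{relax} for $f(x,y)=F(|x-y|)$ and $\varphi=1$. Our first gauge works for every covariance.

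\begin{lemma}\label{L:g1}
The $r$-gauge $F(x)=\frac12\big(\one\{x>0\}+H_r(x)/J(r)\big)$ relaxes in time $6J(r)$.
\end{lemma}

\begin{proof}
The derivative $dH_r/ds$ equals $m((x,r))$ for $x<r$ and $0$ for $x\ge r$. So $H_r(R_t)+\int_0^t\one\{0<R_u<r\}\,du$ is a martingale. For $0<x<r$ and $h\le J(r)$, it follows that
\begin{align*}
F(x)-\E^xF(R_h)&=\frac12\prob^x\{R_h=0\}+\frac1{2J(r)}\int_0^h\prob^x\{0<R_u<r\}\,du\\
&\ge\frac1{2J(r)}\int_0^h\prob^x\{R_u<r\}\,du .
\end{align*}
Since $a(r)>0$, we have $\prob^r\{R_u\ge r\}\to1/2$ as $u\downarrow0$. By the strong Markov property at $T_r$, the last integral is at least $h/3$ for small $h$, uniformly in $x$.
\end{proof}

The next two gauges give more under the following conditions, respectively.
\begin{align}
&\limsup_{r\downarrow0}\,(d-1)b(r)/a(r)<1 .\label{condI}\\
&(d-1)b(r)/a(r)\to1\text{ as }r\downarrow0,\text{ and $a$ varies regularly at $0$ with index }\xi<2 .\label{condII}
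\end{align}

\begin{lemma}\label{L:g2}
Assume \eqref{condI}. There is $\theta\in(0,1)$ such that, for all small $r$, the $r$-gauge $F(x)=1\wedge(x/r)^\theta$ satisfies
\[
\E^xF(R_h)\le2^{-\theta}F(x)\quad\text{for }x<r,\qquad\text{where }h=C/A(2r).
\]
\end{lemma}

\begin{proof}
For small $\theta$, small $r$ and $x\le2r$, \eqref{almostmono} gives
\[
\LL x^\theta=\theta A(x)\Big(\theta-1+\frac{(d-1)b(x)}{a(x)}\Big)x^\theta\le-\frac{x^\theta}h .
\]
So $Y_t:=e^{t/h}(R_t/r)^\theta$, stopped at $T_{2r}$, is a supermartingale. Whether or not $T_{2r}\le h$, we have $F(R_h)\le2^{-\theta}Y_{h\wedge T_{2r}}$.
\end{proof}

\begin{lemma}\label{L:g3}
Assume \eqref{condII}. For all small $r$, the $r$-gauge $F(x)=1\wedge(s(x)/s(r))$ relaxes in time $C(J(4r)-J(2r))$. Moreover, $\prob^x\{R_u>0\}\le2F(x)$ for all $x$, with $u=CJ(4r)$.
\end{lemma}

\begin{proof}
Put $\delta:=1-s(r)/s(2r)$ and $h:=2\int_0^{2r}(s(2r)-s(y))\,m(dy)$, and let $x<r$. The Green function of $(0,2r)$ is at most $s(x)(1-s(y)/s(2r))$. Hence $\E^x[T_0\wedge T_{2r}]\le hs(x)/(2s(2r))$. Markov's inequality then gives $\prob^x\{T_{2r}\le h\}\ge s(x)/(2s(2r))$. By optional stopping of $s(R)$,
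\[
\E^xF(R_h)\le\frac{s(x)}{s(r)}-\Big(\frac{s(2r)}{s(r)}-1\Big)\prob^x\{T_{2r}\le h\}\le(1-\delta/2)F(x).
\]
So $F$ relaxes in time $2h/\delta$.

Now $s'$ varies regularly with index $-1$, and the density of $m$ does so with index $1-\xi>-1$. Karamata's theorem gives $m((0,z))\asymp z/(a(z)s'(z))$, and then
\[
h=2\int_0^{2r}s'(z)\,m((0,z))\,dz\asymp\frac{r^2}{a(r)},\qquad\delta\asymp\frac{rs'(r)}{s(2r)} .
\]
Thus $h/\delta$ and $s(r)m((0,r))$ are both at most $Cs(2r)m((2r,4r))\le C(J(4r)-J(2r))$. The last assertion follows from \eqref{survive}, because $H_r(x)\le s(x)m((0,r))$.
\end{proof}

\section{Instantaneous coalescence of isotropic flows}

Define the \emph{density} $\rho(t)$ to be the supremum of $\E\,\#(\Xi_t\cap[0,1)^d)$ over all finite starting sets. If $J(1)<\infty$, then \eqref{survive} shows that a particle added to a dense starting set joins the others immediately. In that case $\rho(t)$ is the mean number of particles per unit volume for every dense start.

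\begin{theorem}[Instantaneous local finiteness]\label{T:iso}
Each of the following conditions implies that $\rho(t)<\infty$ for all $t>0$ and that, from any countable starting set, $\Xi_t$ is almost surely locally finite for all $t>0$.
\begin{itemize}
\item[(a)] $\int_0^1\log(1/r)\,s(r)\,m(dr)<\infty$.
\item[(b)] Two particles can meet, and \eqref{condI} holds.
\item[(c)] Two particles can meet, $a$ varies regularly at $0$ with index $\xi$, the limit $\gamma:=1-\lim_{r\downarrow0}(d-1)b(r)/a(r)$ exists, and $(\xi,\gamma)\ne(2,0)$.
\end{itemize}
\end{theorem}

If two particles cannot meet, then $\rho\equiv\infty$. So within the classes in (b) and (c) the criterion is necessary and sufficient. Condition \eqref{condI} is automatic when $d=1$, where (b) is the known result on the line.

\begin{theorem}[Density]\label{T:density}
Assume \eqref{condI}, that $a(r)\asymp r^\xi$ for $r\le1$ with $0<\xi<2$, and that $\Gamma(x)=O(|x|^{-\eta})$ at infinity for some $\eta>0$. Then $\rho(t)\asymp t^{-d/(2-\xi)}$ for $t\le2$. For $t\ge2$,
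\[
\rho(t)\asymp\begin{cases}t^{-1/2},&d=1,\\ t^{-1}\log t,&d=2,\\ t^{-1},&d\ge3.\end{cases}
\]
\end{theorem}

The large-time rates are those found in \cite{BG} for independent random walks.

The Kraichnan model, or isotropic Sobolev flow, in dimension $d\ge2$ has roughness $\xi\in(0,2)$, compressibility $\wp\in[0,1]$, and covariance
\[
\Gamma(x)=c\int_{\R^d}\frac{e^{ik\cdot x}}{(1+|k|^2)^{(d+\xi)/2}}\Big[\wp\frac{kk^T}{|k|^2}+\frac{1-\wp}{d-1}\Big(I-\frac{kk^T}{|k|^2}\Big)\Big]dk .
\]
It is standard (see \cite{GV,LR02}) that, as $r\downarrow0$, $a(r)\asymp r^\xi$ and
\[
\frac{(d-1)b(r)}{a(r)}=\frac{d-1+\xi-\wp\xi}{1+\wp\xi}+O(r^{2-\xi}).
\]
If the limit is less than $1$, then \eqref{condI} holds; otherwise $s\equiv\infty$. Also $\Gamma(x)=O(1/|x|)$, because the spectral density has an integrable gradient. This gives the following.

\begin{corollary}
In the Kraichnan model, if $\wp>\frac12+\frac{d-2}{2\xi}$, then the coalescing flow is locally finite at all positive times, with density as in Theorem~\ref{T:density}. Otherwise no two particles ever meet.
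\end{corollary}

By Fubini's theorem, in the first case the measurable flow maps of \cite{LR04} send Lebesgue measure to a locally finite sum of point masses.

Both theorems rest on the following form of Proposition~\ref{P:forest}.

\begin{lemma}\label{L:box}
Let $r_k=2^{-k}r$, and let $F_k$ be $r_k$-gauges that relax in times $\tau_k$, with $F_k\le2F_{k+1}$. Suppose that $\prob^x\{R_u>0\}\le KF_0(x)$ for all $x$, where $K\ge1$. Then $\rho(t)\le CKr^{-d}$ for $t\ge u+(3+d)\sum_k\tau_k$.
\end{lemma}

\begin{proof}
Fix such a $t$ and a finite starting set $D_0$, and let $\rho_0$ be its value of $\E\,\#(\Xi_t\cap[0,1)^d)$. Start the flow instead from $D_0+\{1,\dots,n\}^d$. By translation invariance, $\E\,\#\Xi_t\ge n^d\rho_0$.

For large $n$, Gaussian tail bounds show that at each time up to $t$ the mean number of particles outside $[-2n,2n]^d$ is at most $1$. So Proposition~\ref{P:forest} applies with $\varphi=1$ and $n_k=Cn^dr_k^{-d}$, where $C$ depends only on $d$. It gives $n^d\rho_0\le2KCn^dr^{-d}$.
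\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:iso}]
The function $\varphi(x)=\exp(-\sqrt{1+|x|^2})$ is a weight for Brownian motion, and $\E S_t\le C\rho(t)$. By Lemma~\ref{L:alltimes}, it suffices to show that $\rho(t)<\infty$ for all $t>0$.

(a) Use the gauges of Lemma~\ref{L:g1}, with $u=0$ and $K=2$. We obtain
\begin{equation}\label{upper}
\rho(t)\le Cr^{-d}\qquad\text{for }t\ge C\sum_{k\ge0}J(2^{-k}r).
\end{equation}
The sum is at most $C\int_0^{r}\log(2r/y)\,s(y)\,m(dy)$, which tends to $0$ with $r$.

(b) Since $s'$ is non-increasing, $s(y)\ge ys'(y)$. Hence $\int_0^1dy/(yA(y))\le J(1)<\infty$. Let $F_k$ and $h_k$ be given by Lemma~\ref{L:g2} at scale $r_k$. By \eqref{almostmono}, $u:=\sum_kh_k$ is finite and tends to $0$ with $r$. Each $F_k$ relaxes in time $Ch_k$, and $F_k\le F_{k+1}\le2^\theta F_k$. Consequently
\[
\E^xF_{k+1}(R_{h_k})\le F_k(x)\qquad\text{for all }x,
\]
the case $x\ge r_k$ being trivial. Thus $\E^xF_k(R_{h_0+\dots+h_{k-1}})\le F_0(x)$. On $\{R_u>0\}$ the random variable on the left tends to $1$ as $k\to\infty$. So $\prob^x\{R_u>0\}\le F_0(x)$, and Lemma~\ref{L:box} applies.

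(c) If $\gamma<0$, then $s\equiv\infty$, which is excluded. If $\gamma>0$, use (b). If $\gamma=0$, then $\xi<2$ by \eqref{almostmono}, and we use the gauges of Lemma~\ref{L:g3}. Their relaxation times sum to at most $CJ(4r)$, which tends to $0$ with $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:density}]
For $r\le1$, \eqref{condI} gives $s(r)\asymp rs'(r)$, so $J(r)\asymp r^{2-\xi}$. For $r\ge1$, the decay of $\Gamma$ gives $s'(r)\asymp r^{1-d}$ and $m(dr)\asymp r^{d-1}dr$. So for $r\ge2$, $s(r)$ is of order $r$, $\log r$ or $1$ according as $d=1$, $d=2$ or $d\ge3$. Choose $r=r(t)$ with
\[
t\asymp r^{2-\xi}\ \text{ for small }t,\qquad t\asymp r^ds(r)\ \text{ for large }t .
\]
We must show that $\rho(t)\asymp r^{-d}$. The upper bound is \eqref{upper}.

For the lower bound, let $M(t):=\int_{\R^d}\prob^{|x|}\{R_t=0\}\,dx$. This is the mean volume of the coalescent set studied in \cite{Dar2}. Start $\lfloor n^d/(2M(t))\rfloor$ particles at independent uniform points of $[0,n]^d$. For large $n$, each has probability at least $1/4$ of meeting no other by time $t$ and lying in $[-n,2n)^d$ at that time. Hence $\rho(t)\ge c/M(t)$. As $M$ is increasing, it remains to prove that $M(t)\lesssim r^d$ for small $t$ and for large $t$.

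For small $t$, let $G(y)=(r^2+y^2)^{-d}$. Since $a(y)+(d-1)b(y)\lesssim y^\xi$ for all $y$, we have $\LL G\le Cr^{\xi-2}G\le CG/t$. Thus $\prob^y\{R_t=0\}\le CG(y)/G(0)$, and integration gives the claim.

For large $t$, let $v(y)=\E^ye^{-T_1/t}$ for $y\ge1$, so that $M(t)\lesssim1+\int_1^\infty v\,dm$. The function $v$ is decreasing and solves $\LL v=v/t$. With $\lambda:=-\frac{dv}{ds}(1)$, this gives $\int_1^\infty v\,dm\le t\lambda$ and
\[
0\le v(r)\le1-\big(\lambda-m((1,r))/t\big)\big(s(r)-s(1)\big).
\]
Therefore $t\lambda\le t/(s(r)-s(1))+m((1,r))\lesssim r^d$.
\end{proof}

\section{A coalescing planar flow that stays infinite}\label{S:example}

We now show that the power of the logarithm in Theorem~\ref{T:iso}(a) cannot be lowered, and that the point $(2,0)$ in Theorem~\ref{T:iso}(c) is a true exception.

\begin{theorem}[Coalescence without local finiteness]\label{T:example}
There is an isotropic covariance on $\R^2$ with the following properties.
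\begin{itemize}
\item[(a)] It has $(\xi,\gamma)=(2,0)$, and $\int_0^1\log^p(1/r)\,s(r)\,m(dr)<\infty$ for every $p<1$.
\item[(b)] Any two particles coalesce almost surely.
\item[(c)] For the flow started from $\mathbb Q^2$, almost surely, $\Xi_t$ has an accumulation point for every $t\ge0$.
\end{itemize}
\end{theorem}

The flow will be almost linear on long bands of scales. A row of particles stays straight while its length remains in such a band. The length rarely remains there for long. However, each row carries very many smaller rows, which are stretched almost independently, and one of these will remain in the next band.

\subsection{The covariance}

Let $\chi$ be the convolution square of a nonzero smooth radial function supported in the disc of radius $1/2$, normalized so that $-\nabla^2\chi(0)=I$. Put
\[
\Gamma_1:=\chi I/\chi(0),\qquad\Gamma_2:=-\nabla^2\chi .
\]
These are isotropic covariances supported in the unit disc. The first is nondegenerate because $\hat\chi>0$ almost everywhere. For some $c_1,c_2>0$,
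\begin{equation}\label{taylor}
I-\Gamma_1(x)=c_1|x|^2I+O(|x|^4),\quad I-\Gamma_2(x)=c_2(|x|^2I+2xx^T)+O(|x|^4).
\end{equation}

Let $L_j:=Q^j$ for $j\ge1$, where $Q\ge100$ will be fixed in Lemma~\ref{L:many}. Let $g(u)$ be the Lebesgue measure of $[0,u]\setminus\bigcup_j[L_j,10L_j]$. Then $u/20\le g(u)\le u$. Define
\[
\alpha:=\frac{c_0\,g^3}{\log(e+g)},\qquad\beta:=\frac{2c_1}{c_2}\cdot\frac{c_0\,g^2}{\log(e+g)},
\]
\[
\Gamma(x):=\int_0^\infty e^{-2u}\big[\Gamma_1(e^ux)\,d\alpha(u)+\Gamma_2(e^ux)\,d\beta(u)\big],
\]
with $c_0$ chosen so that $\Gamma(0)=I$.

\begin{proof}[Proof of Theorem~\ref{T:example}(a) and (b)]
Let $r=e^{-v}$. In the integral defining $r^{-2}(I-\Gamma)$, replace the integrand by its quadratic approximation from \eqref{taylor} when $u\le v$, and by $0$ when $u>v$. The error in the integrand is $O(e^{-2|u-v|})$. Since $\alpha'(u)\lesssim\alpha(u)/u$ and $\beta'(u)\lesssim\beta(u)/u$, we obtain, as $v\to\infty$,
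\[
a(r)\sim c_1r^2\alpha(v),\qquad a(r)-b(r)\sim2c_2r^2\beta(v).
\]
So $\xi=2$ and $1-b/a\sim4/g(v)$. In particular $\gamma=0$, and $1-b/a\ge2/v$ for large $v$.

The function $k(v):=e^{-v}s'(e^{-v})$ has logarithmic derivative $-(1-b/a)$. Hence, for large $v$,
\[
s(r)=\int_v^\infty k(w)\,dw\le k(v)\int_v^\infty(v/w)^2\,dw=v\,rs'(r).
\]
In the variable $v$, the measure $s\,dm$ thus has density at most $Cv/\alpha(v)\lesssim v^{-2}\log v$. This proves (a) and shows that $0$ is accessible. For $r\ge1$ we have $a=b=1$, so $s(\infty)=\infty$. This proves (b).
\end{proof}

\subsection{Rows of particles}

Fix a time horizon $T$; constants may now depend on it. Identify $\R^2$ with $\mathbb C$. Let $M_j:=\lceil e^{L_j/2}\rceil$, and choose a rational $\ell_j\in[e^{-5L_j},2e^{-5L_j}]$. We omit the subscript $j$ when it is clear.

A \emph{row of level $j$} with base $x\in\mathbb Q^2$ consists of the particles $Y^0,\dots,Y^M$, where $Y^k$ starts from $x+k\ell/M$. Put
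\[
Z:=Y^M-Y^0,\qquad U:=\frac1L\log\frac{|Z|}\ell,\qquad w^k:=\frac{Y^k-Y^0}Z-\frac kM .
\]
The row \emph{stops} at the first time $\zeta$ at which $|U|=1$ or $\max_k|w^k|=1/(4M)$. In the second case we say that it \emph{bends}. Up to time $\zeta$ we have $e^{-6L}\le|Z|\le2e^{-4L}$, and
\begin{equation}\label{spacing}
e^{-7L}\le|Y^k-Y^l|\le4e^{-4L}\qquad\text{for }k\ne l .
\end{equation}

Let $z,z'$ be two of the differences $Y^k-Y^0$, possibly the same. Their matrix bracket has derivative $\Gamma(z-z')-\Gamma(z)-\Gamma(z')+I$. The scales $u\le L$ can be expanded by \eqref{taylor}, with error $O(L^3e^{2L}|Z|^4)$. The scales in $(L,10L)$ are absent, and the remaining ones contribute $O(L^3e^{-20L})$. Put $\delta:=e^{-3L}$. Up to time $\zeta$, the complex bilinear brackets therefore satisfy
\begin{equation}\label{brackets}
\begin{split}
d\langle z,z'\rangle/dt&=\nu\,zz'+O(L^3\delta^2|Z|^2),\\
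d\langle z,\bar z'\rangle/dt&=\mu\,(z\bar z'+\bar zz')+O(L^3\delta^2|Z|^2),
\end{split}
\end{equation}
where $\nu:=4c_2\beta(L)\asymp L^2/\log L$ and $\mu:=2c_1\alpha(L)+\nu\asymp L^3/\log L$.

The next lemma is a quantitative form of the alignment of tangent vectors in smooth isotropic flows \cite{BH,LJ}.

\begin{lemma}\label{L:bend}
A row of level $j$ bends by time $T$ with probability at most $Ce^{-L_j}$.
\end{lemma}

\begin{proof}
Stop all processes at $\zeta$. Fix $k$, and let $z=Y^k-Y^0$, $q=z/Z$ and $y=\operatorname{Im}q=\operatorname{Im}w^k$. Define the martingale $V$ by $V_0=0$ and $dV=(dz-q\,dZ)/Z$. It\^o's formula gives $dq=dV-Z^{-1}d\langle V,Z\rangle$. By \eqref{brackets},
\[
Z^{-1}\frac{d\langle V,Z\rangle}{dt}=O(L^3\delta^2),\qquad\frac{d\langle V,\bar V\rangle}{dt}=4\mu y^2+O(L^3\delta^2).
\]
The function $\sqrt{y^2+\delta^2}$ has second derivative $\delta^2(y^2+\delta^2)^{-3/2}$, so its drift is at most $CL^3\delta$. Since $y_0=0$ and $|y|\le1$, it follows that $\E y_t^2\le\E|y_t|\le CL^3\delta$ for $t\le T$. Inserting this in the bracket of $V$ gives $\E|w^k_T|^2\le CL^6\delta$. By Chebyshev's inequality and a union bound over $k$, the probability of bending is at most $CM^3L^6\delta\le Ce^{-L}$.
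\end{proof}

\begin{lemma}\label{L:many}
If $Q$ is large enough, the following holds for all large $j$. Consider $n>40$ rows of level $j$. Let $\vartheta$ be a stopping time before which none of them has bent and their base particles are at mutual distance at least $e^{-7L_{j-1}}$. Then
\[
\prob\{\vartheta>T\text{ and all $n$ rows stop by time }T\}\le\frac{40}n\exp\Big(\frac{CL_j}{\log L_j}\Big).
\]
\end{lemma}

\begin{proof}
Put $\sigma^2:=(\mu+\nu/2)/L^2\asymp L/\log L$. By \eqref{brackets}, until a row stops, its process $U$ has variance rate in $[\sigma^2/2,2\sigma^2]$ and drift $O(\nu/L)=O(\sigma^2)$.

Consider two unstopped rows before time $\vartheta$. The segments joining their end particles are more than $e^{-10L_{j-1}}$ apart. At such distances only the scales $u\le L_{j-1}$ contribute to $\Gamma$, so $\|\nabla^2\Gamma\|\le C(\alpha+\beta)(L_{j-1})$ there. The bracket of $Z$ and $Z'$ has a mixed second difference of $\Gamma$ as its derivative. Hence, for large $j$,
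\[
\Big|\frac{d\langle U,U'\rangle}{dt}\Big|\le C\,\frac{\alpha(L_{j-1})}{\alpha(L_j)}\,\sigma^2\le CQ^{-2}\sigma^2 ,
\]
where $C$ depends only on $\chi$. Fix $Q$ so that the right side is at most $\sigma^2/20$.

On $[-1,1]$ let $f(x)=(1-x^2)^4$ and $D(x)=64x^2(1-x^2)^2$. Then $|f'|=\sqrt{fD}$ and
\[
f''\ge\tfrac34D-8f-\sqrt{fD}\ge\tfrac12D-9f .
\]
So the drift of $f(U)$ is at least $\sigma^2(D(U)/10-Cf(U))$.

Let $N$ and $\mathcal D$ be the sums over the rows of $f(U_{t\wedge\zeta})$ and $D(U_{t\wedge\zeta})$. Before $\vartheta$, stopped rows contribute nothing to either sum. The drift of $N$ is then at least $\sigma^2(\mathcal D/10-CN)$. By $f\le1$ and the Cauchy--Schwarz inequality,
\[
d\langle N\rangle/dt\le\sigma^2(2+N/20)\,\mathcal D .
\]
While $N\ge40$, the drift of $1/N$ is therefore at most
\[
\frac{C\sigma^2}N-\frac{\sigma^2\mathcal D}{N^2}\Big(\frac1{10}-\frac2N-\frac1{20}\Big)\le\frac{C\sigma^2}N .
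\]
Thus $e^{-C\sigma^2t}/N_t$ is a supermartingale until time $\vartheta$ or until $N$ reaches $40$. We have $N_0=n$, and $N_T=0$ on the event in question. Optional stopping completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:example}(c)]
Fix a large $j_0$. Take $M_{j_0-1}$ rows of level $j_0$. Place their bases so far apart that, with probability at least $1-1/j_0$, the base particles remain at mutual distance greater than $1$ up to time $T$. Recursively, give each row of level $j$ the $M_j$ \emph{children} of level $j+1$ whose base particles are its particles $Y^1,\dots,Y^{M_j}$. There are at most $e^{L_{j-1}}$ rows of level $j$.

Apply Lemma~\ref{L:many} to the children of each row, taking $\vartheta$ to be the first time that the parent stops or a child bends. The separation hypothesis holds by \eqref{spacing}. Apply the lemma also to the initial rows, and apply Lemma~\ref{L:bend} to every row. Outside an event of probability at most
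\[
\frac1{j_0}+C\sum_{j\ge j_0}\Big[e^{L_{j-1}-L_j}+\exp\Big(L_{j-2}+\frac{CL_j}{\log L_j}-\frac{L_{j-1}}2\Big)\Big],
\]
some initial row has not stopped by time $T$, and every row that has not stopped by time $T$ has a child with the same property. The bound tends to $0$ as $j_0\to\infty$.

On the good event there is an infinite line of descent of unstopped rows. At each time $t\le T$, its row of level $j$ occupies $M_j+1$ distinct points. By \eqref{spacing}, all of these lie within distance $1$ of the base particle of its first row. So, almost surely, $\Xi_t$ has an accumulation point for every $t\le T$. Finally let $T\to\infty$.
\end{proof}

Parts (a) of Theorems~\ref{T:iso} and~\ref{T:example} identify the best power of the logarithm valid for all covariances. We do not have an exact criterion for the remaining covariances, those that pass Feller's test but satisfy none of the conditions of Theorem~\ref{T:iso}.

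\begin{thebibliography}{99}

\bibitem{Arr} R. Arratia, \emph{Coalescing Brownian motions on the line}, Ph.D. thesis, University of Wisconsin, 1979.

\bibitem{BMS} C. Barnes, L. Mytnik and Z. Sun, \emph{On the coming down from infinity of coalescing Brownian motions}, Ann. Probab. \textbf{52} (2024); arXiv:2211.15298.

\bibitem{BH} P. Baxendale and T. E. Harris, \emph{Isotropic stochastic flows}, Ann. Probab. \textbf{14} (1986), 1155--1179.

\bibitem{BGS} N. Berestycki, C. Garban and A. Sen, \emph{Coalescing Brownian flows: a new approach}, Ann. Probab. \textbf{43} (2015), 3177--3215.

\bibitem{BG} M. Bramson and D. Griffeath, \emph{Asymptotics for interacting particle systems on $\mathbb Z^d$}, Z. Wahrsch. Verw. Gebiete \textbf{53} (1980), 183--196.

\bibitem{BD} R. Bubley and M. Dyer, \emph{Path coupling: a technique for proving rapid mixing in Markov chains}, Proc. 38th FOCS (1997), 223--231.

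\bibitem{Dar} R. W. R. Darling, \emph{Constructing nonhomeomorphic stochastic flows}, Mem. Amer. Math. Soc. \textbf{70} (1987), no. 376.

\bibitem{Dar2} R. W. R. Darling, \emph{Rate of growth of the coalescent set in a coalescing stochastic flow}, Stochastics \textbf{23} (1988).

\bibitem{EMS} S. N. Evans, B. Morris and A. Sen, \emph{Coalescing systems of non-Brownian particles}, Probab. Theory Related Fields \textbf{156} (2013); arXiv:0912.0017.

\bibitem{GV} K. Gaw\k{e}dzki and M. Vergassola, \emph{Phase transition in the passive scalar advection}, Phys. D \textbf{138} (2000), 63--90.

\bibitem{Har} T. E. Harris, \emph{Coalescing and noncoalescing stochastic flows in $\R_1$}, Stochastic Process. Appl. \textbf{17} (1984), 187--210.

\bibitem{IM} K. It\^o and H. P. McKean, \emph{Diffusion processes and their sample paths}, Springer, 1965.

\bibitem{LJ} Y. Le Jan, \emph{On isotropic Brownian motions}, Z. Wahrsch. Verw. Gebiete \textbf{70} (1985), 609--620.

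\bibitem{LR02} Y. Le Jan and O. Raimond, \emph{Integration of Brownian vector fields}, Ann. Probab. \textbf{30} (2002), 826--873.

\bibitem{LR04} Y. Le Jan and O. Raimond, \emph{Flows, coalescence and noise}, Ann. Probab. \textbf{32} (2004), 1247--1315.

\bibitem{Mat} H. Matsumoto, \emph{Coalescing stochastic flows on the real line}, Osaka J. Math. \textbf{26} (1989), 139--158.

\bibitem{RR} O. Raimond and G. Riabov, \emph{Strong measurable continuous modifications of stochastic flows}, arXiv:2310.16455.

\bibitem{Sch} J. Schweinsberg, \emph{A necessary and sufficient condition for the $\Lambda$-coalescent to come down from infinity}, Electron. Comm. Probab. \textbf{5} (2000), 1--11.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, 1979.

\end{thebibliography}

\end{document}
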